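\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\ZR}{\mathrm{ZR}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\Pure}{\mathit{Pure}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}

\title{Level Theory in first-order logic\\[1ex]
\large How much choice does quasi-categoricity need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract.} Level Theory, $\LT$, is quasi-categorical in impredicative second-order logic. Would first-order logic do, for hierarchies which share their objects and admit each other's vocabulary into Separation? Given the Axiom of Choice, it would, whatever the heights of the hierarchies, and without Replacement. Weak Kinna--Wagner principles also suffice. It follows that Zermelo set theory with Choice and ranks is solid. But choice cannot be dropped altogether: there are two well-founded hierarchies on one domain, each obeying Separation in the joint language, which disagree about a sentence.
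\end{quote}

\begin{flushright}
\emph{\ldots with socks no such principle of selection suggests itself\ldots}\\
Russell \cite[p.~126]{Russell}
\end{flushright}

\noindent
Button \cite[Pt.~1, \S6]{Button} shows that any two hierarchies which satisfy $\LT$ are isomorphic until one of them runs out. The internal version of this result is a theorem of impredicative second-order logic, and he singles out quasi-categoricity as the one place where he needs that logic. For ZFC, we know that it is not needed. V\"a\"an\"anen \cite{Vaananen} proved that two membership relations on one domain are definably isomorphic, provided that each satisfies first-order ZFC with its schemes extended to the joint language. But his argument uses Replacement, which $\LT$ lacks.

This paper settles whether $\LT$ has the same first-order property. With Choice, it does. Indeed, choice is needed only when there is no last level, and then much less than full Choice will do (see \S\S\ref{s:double}--\ref{s:quasi}). As a consequence, Zermelo set theory with Choice and ranks is solid, in Enayat's sense (see \S\ref{s:solid}). Without choice, it does not: the two hierarchies need not even be elementarily equivalent (see \S\ref{s:need}). So the impredicativity in Button's theorem is indispensable in general, and dispensable for nested hierarchies with Choice.

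I discuss earlier work in \S\ref{s:history}. The counterexample is constructed in the two appendices.

\setcounter{section}{-1}
\section{Preliminaries}\label{s:prelim}
Put $\P a=\{x:\exists c(x\subseteq c\in a)\}$. A \emph{history} is an $h$ such that $x=\P(x\cap h)$ for all $x\in h$, and a \emph{level} is a set $\P h$ with $h$ a history. The axioms of $\LT$ are Extensionality, Separation, and Stratification, which says that every set is a subset of a level. Here $\LT$ is always first-order. So Separation is a scheme, and a \emph{class} is anything definable with parameters.

I use these facts from \cite[Pt.~1, \S3]{Button}. Levels are transitive. They are linearly ordered by $\in$, and every non-empty class of levels has a least member. If $s$ is a level, then $x\in s$ iff $x\subseteq r\in s$ for some level $r$. These facts hold in any expanded language for which we have Separation, and they yield $\in$-induction. The level after $s$, if there is one, is $\pow(s)$; I write $s^{+n}$ for the $n$th level after $s$, and say that $s$ \emph{has room $n$} if this exists. If $s$ is the last level, every set is a subset of $s$. Ordered pairs are Kuratowski's, unless I say otherwise.

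Three principles concern height. \emph{Endless} says that there is no last level. \emph{Infinity} says that there is a limit level. \emph{Unbounded} says that the values of a class function on a set all belong to one level. ZF is equivalent to $\LT+\text{Infinity}+\text{Unbounded}$ \cite[Pt.~1, \S7]{Button}. I write $\ZR$ for $\LT+\text{Endless}+\text{Infinity}$; this is Zermelo set theory with ranks.

\emph{Choice} says that every set of disjoint non-empty sets has a transversal. By Zermelo's argument, it well-orders any level with room $n$, for a certain fixed $n$. Given Endless, we can also state the \emph{Kinna--Wagner principles}, one for each $k=0,1,2,\ldots$:
\begin{quote}
$\KW_k$: every set injects into $\pow^k(W)$, for some well-orderable set $W$.
\end{quote}
So $\KW_0$ amounts to Choice, and the principles weaken as $k$ grows.

\section{Double hierarchies}\label{s:double}
Consider a first-order language with predicates $\Pure_1,\Pure_2$ and relations $\in_1,\in_2$, and perhaps other symbols.

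\begin{define}
A \emph{double hierarchy} is a structure in which each $(\Pure_i,\in_i)$ is a model of $\LT$, and satisfies Separation for every formula of the whole language. It is \emph{nested} if $\Pure_2\subseteq\Pure_1$. A \emph{segment} of a hierarchy is either the class of members of one of its levels, or the whole hierarchy.
\end{define}

\noindent
I speak of hierarchy 1, of 1-sets, of 2-levels, and so on. Some connection between the two domains is needed. For if we place any two models of $\LT$ side by side, every definable subclass of either is already definable within it, so that we have a double hierarchy. Nesting supplies the connection:

\begin{thm}\label{thm:main}
Consider the nested double hierarchies which meet one of these conditions:
\begin{enumerate}
\item[(a)] hierarchy 1 has a last level;
\item[(b)] at least one of the hierarchies satisfies Choice;
\item[(c)] hierarchy 2 satisfies Endless and $\KW_k$;
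\item[(d)] hierarchy 1 satisfies Unbounded for the whole language.
\end{enumerate}
For each condition (and each $k$) there is one parameter-free formula which defines, in all of them, an isomorphism from hierarchy 2 onto a segment of hierarchy 1. If $\Pure_1=\Pure_2$, that segment is the whole of hierarchy 1.
\end{thm}

\noindent
By completeness, this is a deductive result of first-order logic. When the domains coincide, we may of course exchange the hierarchies in (a), (c) and (d). Clause (d) is essentially V\"a\"an\"anen's case; the interest lies in the others.

The theorem also has a second-order reading. Allow Comprehension only for formulas without second-order quantifiers. The second-order Separation axiom still yields every instance that we need, and the formula of Theorem \ref{thm:main} still defines a relation. So we obtain Button's internal theorem \emph{predicatively}, for nested hierarchies which meet any of (a)--(d).\footnote{We also recover the external theorem. Working in ZFC, any two models of $\LT$ with full second-order Separation satisfy Choice, and we can inject one domain into the other.}

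\section{Matchings}\label{s:match}
Fix a double hierarchy. A \emph{matching} is a class isomorphism from a 1-segment onto a 2-segment.

\begin{lem}\label{lem:match}
\textup{(1)} Any two matchings are comparable under inclusion, and the union of a uniformly definable family of matchings is a matching.

\textup{(2)} Let $f$ be a matching between levels $s$ and $t$. For $x\subseteq_1 s$, let $f^+(x)$ be the 2-set whose members are the $f(u)$ with $u\in_1x$. Then $f^+$ is a matching which properly extends $f$.
\end{lem}
\begin{proof}
(1) Segments are transitive, so two matchings agree wherever both are defined, by $\in_1$-induction. Segments are also linearly ordered by inclusion. It remains to see that a union $U$ of segments is a segment. If a level $r$ does not include $U$, then $r$ belongs to one of those segments, so every subset of $r$ is in $U$. Hence $U$ is the least level which includes $U$, or the whole hierarchy if there is no such level.

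(2) The subsets of $s$ form a segment, as do those of $t$. By Separation and Extensionality in both hierarchies, $f^+$ is a bijection between these. It extends $f$, since $s$ and $t$ are transitive, and so it preserves and reflects membership. Its domain contains $s$, and the domain of $f$ does not.
\end{proof}

\noindent
Call $f^+$ the \emph{lift} of $f$. Each lift adds quantifiers to the definition of a matching, so we cannot simply lift by transfinite induction. We need some way to keep the definitions short.

\begin{define}
A formula $\chi(x,y,\vec p)$ \emph{catches matchings with room $n$} if every matching between two levels with room $n$ is defined by $\chi$, for some $\vec p$.
\end{define}

\begin{lem}[nested]\label{lem:engine}
If $\chi$ catches matchings with room $n$, then a parameter-free formula, depending only on $\chi$ and $n$, defines a matching onto $\Pure_2$. If $\Pure_1=\Pure_2$, its domain is $\Pure_1$.
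\end{lem}
\begin{proof}
Let $f$ be the union of all the matchings defined by $\chi$. If $f$ were a matching between levels with room $n+1$, then $\chi$ would define $f^+$, so that $f^+\subseteq f$. Hence, lifting $f$ at most $n+1$ times, we reach a matching $g$ which exhausts one of the hierarchies.

Suppose that the range of $g$ is a 2-level. Then its domain is $\Pure_1$, which includes $\Pure_2$. By Separation there is a 2-set $d$ whose members are the $g(x)$ with $\Pure_2(x)$ and $g(x)\notin_2x$. Now $g(d)\in_2d$ iff $g(d)\notin_2d$, a contradiction. If $\Pure_1=\Pure_2$, the same argument applies to $g^{-1}$.
\end{proof}

\section{The first-order quasi-categoricity of LT}\label{s:quasi}
It remains to catch matchings. Throughout this section, the double hierarchy is nested, and $f$ is a matching between levels $s$ and $t$. The idea is always to code $f$ by a 1-set. The obstacle is that the members of $t$ may be scattered all the way up hierarchy 1.

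\begin{lem}[a]\label{lem:last}
A fixed formula catches matchings with room $11$.
\end{lem}
\begin{proof}
Work in hierarchy 1, and let $S_0$ be the last level. Each $f(u)$ is a 1-set, and so is a subset of $S_0$.

First suppose that Infinity holds. Let $x'$ result from $x$ by replacing each natural number in $x$ with its successor. Quine's pair \cite{Quine} is $\langle a,b\rangle=\{x':x\in a\}\cup\{x'\cup\{0\}:x\in b\}$, and every level from the first limit onwards is closed under it. So $p=\{\langle u,v\rangle:u\in s\land v\in f(u)\}$ is a subset of $S_0$, and $f$ is definable from $p$ and $s$.

Now suppose that Infinity fails, and that $s$ has room $11$. Write $S_0=\pow(S_1)$ and $S_1=\pow(S_2)$. Call a linear order \emph{finite} if every non-empty subset has a least and a greatest member. If a level $r$ has a definable finite order, then the lexicographic order on $\pow(r)$ is finite, by induction along $r$. As there are no limit levels, induction gives a finite order on $S_2$ which is a set. Two more steps give a definable finite order on $S_0$.

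Let $D_0$ be the range of $f$, and for $i=0,1,2$ let
\[D_{i+1}=\{\min(x\mathbin{\triangle}y):x,y\in D_i\land x\neq y\}\subseteq S_i.\]
So $x\mapsto x\cap D_{i+1}$ is injective on $D_i$. Moreover, $D_3$ is the image of a subset of $s^8\subseteq s^{+6}$ under a class function. Taking least preimages gives an injection $e_3:D_3\to s^{+6}$. This is a set, because $D_3$ and $s^{+6}$ are subsets of $S_2$. For $i=2,1,0$, define
\[e_i(x)=\{e_{i+1}(y):y\in x\cap D_{i+1}\}.\]
Each $e_i$ injects $D_i$ into $s^{+(9-i)}$. As $s^{+9}\subseteq S_2$, the composite $p=e_0\circ f$ is a set. So a fixed formula defines $f=e_0^{-1}\circ p$ from $p,t,D_1,D_2,D_3,e_3$.
\end{proof}

\noindent
When hierarchy 1 is endless, the next lemma does the work of Replacement. A well-ordered 2-set may be unbounded in hierarchy 1, but it always has a bounded copy.

\begin{lem}[hierarchy 1 is endless]\label{lem:bound}
Let $W$ be a 2-set which is well-ordered in hierarchy 2, and included in a 2-level with room $10$. Then $W$ is equinumerous, in hierarchy 2, with a 2-set $Z$ whose members all belong to one 1-level.
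\end{lem}
\begin{proof}
For $w\in_2W$, let $r_w$ be the least 1-level with $w\in_1 r_w$. If these levels are bounded, take $Z=W$. So suppose that they are unbounded.

In hierarchy 2, let $H$ be the set of isomorphism classes of well-orderings of subsets of $W\times W$. By Hartogs' argument, $H$ is well-ordered and does not inject into $W\times W$; the room suffices for all the sets involved. By Separation, each $H_w=\{h\in_2H:h\in_1r_w\}$ is a 2-set. These sets cover $H$, by nesting and since the $r_w$ are unbounded.

Suppose that every $H_w$ is shorter than $W$. Given $h\in_2H$, take the least $w$ with $h\in_2H_w$, and let $v$ be the member of $W$ which occupies the position that $h$ occupies in $H_w$. The map $h\mapsto(w,v)$ is injective, and is a 2-set by Separation. This is impossible. So some $H_w$ is at least as long as $W$, and we take $Z$ to be an initial segment of it.
\end{proof}

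\begin{lem}[hierarchy 1 is endless; b, c or d]\label{lem:endless}
A fixed formula (depending on $k$, for (c)) catches matchings with some fixed room.
\end{lem}
\begin{proof}
Given (d), the values of $f$ belong to one 1-level, so $f$ is a 1-set.

Given (c), hierarchy 2 has an injection of $t$ into $\pow^k(W)$, for a well-ordered $W$. Given (b) and enough room, the same holds with $k=0$ and $W=t$: either hierarchy 2 well-orders $t$, or hierarchy 1 well-orders $s$ and we transfer the ordering along $f$ using Separation.

By Lemma \ref{lem:bound}, hierarchy 2 therefore has an injection $e:t\to\pow^k(Z)$, where the members of $Z$ belong to one 1-level. Let $Z'$ be the 1-set with those same members. Start with the identity map on them, and pass to subsets $k$ times, as in Lemma \ref{lem:match}(2). We obtain a bijection $\iota$ from the 2-set $\pow^k(Z)$ to the 1-set $\pow^k(Z')$, defined from $Z$ by a formula which depends only on $k$. Now $p=\iota\circ e\circ f$ is a 1-set, by Separation, and a fixed formula defines $f$ from $p,e,Z$.
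\end{proof}

\noindent
The case distinctions in Lemmas \ref{lem:last} and \ref{lem:endless} are all first-order, so the formulas can be combined. Theorem \ref{thm:main} now follows from Lemma \ref{lem:engine}.

\section{The solidity of LT with choice}\label{s:solid}
Following Enayat \cite{Enayat}, say that a theory $T$ is \emph{solid} if it has this property. Whenever $M,N,M^*$ are models of $T$, with $N$ interpreted in $M$ and $M^*$ interpreted in $N$, and there is an $M$-definable isomorphism $M\to M^*$, there is also an $M$-definable isomorphism $M\to N$. Interpretations may use parameters, tuples and quotients. Every solid theory is \emph{tight}: no two inequivalent extensions of it, in its own language, are bi-interpretable.

\begin{thm}\label{thm:solid}
For each $k$, the theory $\LT+\textup{Endless}+\KW_k$ is solid. In particular, $\ZR+\textup{Choice}$ is solid. So is the set of common consequences of ZF and $\ZR+\textup{Choice}$.
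\end{thm}
\begin{proof}
Let $M,N,M^*$ and $i:M\to M^*$ be as in the definition. All three models are endless. So we can code tuples by pairs, and replace each equivalence class with the set of its members of least level. We may thus assume that $M^*\subseteq N\subseteq M$, with identity interpreted as identity.

If $X\subseteq M^*$ is $M$-definable, then so is $i^{-1}[X]$, and hence $X$ is $M^*$-definable. This applies in particular when $X$ is $N$-definable. So $N$ and $M^*$ form a nested double hierarchy, with $N$ as hierarchy 1. For the first theory, condition (c) holds. For the last, $N$ satisfies either ZF or Choice, so that (d) or (b) holds. By Theorem \ref{thm:main}, there is an $N$-definable isomorphism $g$ from $M^*$ onto a segment of $N$. Put $j=g\circ i$.

Suppose that this segment is a level, and let $D=\{j(x):x\in N\land j(x)\notin^Nx\}$. Then $g^{-1}[D]$ is $M$-definable, hence $M^*$-definable, hence $N$-definable. So $D$ is $N$-definable, and by Separation it is the extension of some $d\in N$. But then $j(d)\in^Nd$ iff $j(d)\notin^Nd$. So $j$ maps $M$ onto $N$.
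\end{proof}

\noindent
The last theory in Theorem \ref{thm:solid} lies between Zermelo set theory and ZF. Since ZF proves that it holds in the $V_{\omega+\omega}$ of $L$, it does not interpret ZF, provided that ZF is consistent.

\section{The need for choice}\label{s:need}
Button's theorem uses no choice, and one would like to remove conditions (a)--(d) from Theorem \ref{thm:main}. This cannot be done, even if we ask only for agreement on sentences.

\begin{thm}\label{thm:counter}
There is a countable double hierarchy with $\Pure_1=\Pure_2$, in which both hierarchies are well-founded models of $\ZR$, and in which the following sentence is false in hierarchy 1 and true in hierarchy 2:
\begin{quote}
$\sigma$: for some well-orderable $W$, a subset of $W\times V_{\omega+\omega}$ can be mapped onto $V_{\omega+\omega+1}$.
\end{quote}
\end{thm}

\noindent
Taking the classes of this structure as second-order entities gives a model of predicative second-order logic. No matching there exhausts either hierarchy, by the last paragraph of the proof of Lemma \ref{lem:engine}. So Button's internal theorem is not provable predicatively, even for hierarchies with the same domain.

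Here is the idea. We build pairs of indistinguishable sets, in such a way that each member of a pair of height $n+1$ is a class of choice sequences through pairs of height $n$. Both hierarchies contain all of these pairs. But the number of quantifiers needed to match up their two copies of a pair grows with its height. Hierarchy 1 has choice functions for certain sequences of pairs of unbounded height, and hierarchy 2 lacks them. We then identify the two domains, taking care that each piece of either hierarchy is linked with a piece of the other which is taller still. No single formula can exploit such a link to carry the choice functions across. The details are in \S\S\ref{app:sym}--\ref{app:joint}.

\section{Conclusion, and predecessors}\label{s:history}
For nested hierarchies, the quasi-categoricity of $\LT$ is a first-order fact in the presence of Choice, and can fail completely in its absence. One question remains open here: whether $\ZR$ itself is solid, or tight. Theorem \ref{thm:counter} does not answer this, since I have not shown that its two hierarchies interpret each other.

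\subsection{Internal categoricity}
$\LT$ descends from theories of Scott, Montague, Derrick and Potter; see \cite[Pt.~1, \S8]{Button}. Its second-order quasi-categoricity comes from Button and Walsh \cite[\S8.C, ch.~11]{BW}. The closest predecessor of Theorem \ref{thm:main} is V\"a\"an\"anen's theorem \cite{Vaananen}, together with the first-order quasi-categoricity of ZF in Maddy and V\"a\"an\"anen \cite{MV}. The plan of \S\ref{s:match}, taking the union of the coded partial isomorphisms, is the familiar one from that setting; what is added here is a way to code them without Replacement. Freire and Hamkins \cite{FH} showed that V\"a\"an\"anen's theorem fails without Powersets. Enayat and {\L}e{\l}yk \cite{EL} and Gruza and {\L}e{\l}yk \cite{GL} study internal categoricity for schemes in general, the latter over predicative comprehension.

\subsection{Solidity}
Enayat \cite{Enayat} proved that ZF is solid, and asked whether any proper subtheory is. The proof of Theorem \ref{thm:solid} follows the outline of his, ending with Cantor's diagonal argument. Many natural fragments are not even tight. These include Zermelo set theory without ranks \cite{FH}, and Kripke--Platek set theory and many of its extensions, as Glazer and Meadows show \cite{GM}. Gruza, Ko{\l}odziejczyk and {\L}e{\l}yk \cite{GKL} gave proper solid subtheories of PA and ZF, and proposed that the question for ZF should concern theories which include Zermelo's. Theorem \ref{thm:solid} shows that it is enough to add Choice and ranks to Zermelo's axioms.

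\subsection{Techniques}
Lemma \ref{lem:bound} adapts the Zermelo--K\"onig argument that a large set is not a short union of small sets. The sets $D_i$ in Lemma \ref{lem:last} are separating sets of the kind in Bondy's theorem \cite{Bondy}. The hierarchy of principles $\KW_k$ goes back to Monro \cite{Monro}. The appendices are guided by the connection, developed by Shani \cite{Shani} and by Allison and Shani \cite{AS}, between symmetric models and the potential complexity of group actions. The groups $L^r_F$ of \S\ref{app:joint} were suggested by Solecki's approximations to a Polishable subgroup \cite{Solecki}. The proofs use no results from those papers.

\appendix
\section{Two symmetric extensions}\label{app:sym}
Fix a countable transitive model $M$ of a large enough finite fragment of ZFC. (So Theorem \ref{thm:counter} needs no consistency assumption.) All trees, cardinals, groups and names below are those of $M$. I assume the basic theory of symmetric extensions \cite[ch.~5]{Jech}.

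\subsection{The forcing}
A \emph{tree of height $h$} is a copy of $\omega^{\leq h}$. Its root, at the top, has height $h$. A node of height $n+1$ has $\omega$ children of height $n$, and nodes of height $0$ are \emph{leaves}. Take disjoint trees, with nodes in $V_\omega$, arranged into \emph{zones}:
\begin{itemize}
\item zone $0$ has a tree of height $n$, with root $\rho_{a,n}$, for all $a,n<\omega$;
\item zone $j\geq1$ has one tree of height $j$ if $j$ is odd, and $\omega$ trees of height $j$ if $j$ is even.
\end{itemize}
Let $\kappa_0=\omega$, let $\kappa_{j+1}=|V_{\kappa_j\cdot\omega}|^+$, and let $\lambda=\sup_j\kappa_j$. The \emph{row} of a leaf $\ell$ in zone $j$ is $\{\ell\}\times\kappa_j$. Let $I$ be the union of the rows. A subset of $I$ is \emph{small} if, for each $j$, it has fewer than $\kappa_j$ points in zone $j$.

Let $\PP$ consist of the partial functions $I\to2$ with small domain. It factors by zones as $\PP_{\leq j}\times\PP_{>j}$. Here $|\PP_{\leq j}|<\kappa_{j+1}$, and $\PP_{>j}$ is closed under descending sequences of length less than $\kappa_{j+1}$. I identify generic filters with functions $c:I\to2$, and add such functions pointwise modulo $2$. Each $z\in 2^I\cap M$ acts on $\PP$ by addition, and so on names, with $(z\dot x)^{c+z}=\dot x^c$.

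For a node $u$, let $e_u\in2^I$ be $1$ exactly on the rows of the leaves at or below $u$. So, if $u$ is not a leaf, $e_u$ is the infinite sum of the $e_v$ for its children $v$. Let $G$ be the group of all sums
\[\gamma=\beta+\textstyle\sum_{u\in Z}e_u,\]
where $Z$ is a finite set of nodes and $\beta$ vanishes outside a small set. Since the trees branch infinitely and rows are not small, $\gamma$ determines $Z$ and $\beta$.

\subsection{The two sides}
There will be two \emph{sides}, $i=1,2$; the side opposite to $i$ is $i'$. Each side has its own copy of the nodes, partitioned into \emph{blocks}. On both sides, the children of a node form an \emph{inner} block, and the roots of a zone $j\geq1$ form a \emph{top} block. The sides differ only over the roots of zone $0$. On side 2, each is a block by itself. On side 1, each $\rho_{0,n}$ is a block by itself, but for $a\geq1$ the \emph{column} $\{\rho_{a,n}:n<\omega\}$ is a block.

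Pair off the non-top blocks of each side with the top blocks of the other, so that:
\begin{quote}
($\dagger$) a non-top block $b$ is paired with a top block of the same size, whose zone exceeds the zone of $b$ and, if $b$ is inner, the height of the nodes in $b$.
\end{quote}
To do this, enumerate the non-top blocks, and give the top block of each zone $j=1,2,\ldots$ in turn the first unused block which ($\dagger$) allows. There always is one, since zone $0$ has infinitely many singleton blocks and infinitely many inner blocks of leaves. Every block is eventually used. Now fix a bijection between each two paired blocks, so that each node $u$ on either side has a \emph{partner} $u^*$ on the other.

Let $E$ be a finite set of blocks and rows of side $i$. Say that $E$ \emph{holds} $u$ if $u$ belongs to a block in $E$. Say that $E$ \emph{opens} $u$ if $E$ contains the block of $u$'s children, or $u$'s row when $u$ is a leaf. Call $E$ \emph{closed} if it holds every node that it opens. In that case it opens every proper ancestor of a node that it holds. Let
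\[G^i_E=\{\beta+\textstyle\sum_{u\in Z}e_u\in G: E\text{ holds no node in }Z\text{, and }\beta\text{ vanishes on the rows in }E\}.\]
A \emph{support} is a pair $F=(F_1,F_2)$ of closed sets, one for each side, which contains the partner of each of its blocks. I write $G^i_F$ for $G^i_{F_i}$. Any finitely many blocks and rows lie in a support: closing upwards in a tree takes finitely many steps, top blocks open nothing, and the partner of a top block lies in a lower zone.

As $G$ is abelian, the groups $G^i_F$ generate a normal filter, for each $i$. A \emph{side-$i$ name} is a name which is hereditarily symmetric for this filter; $F$ \emph{supports} it if $G^i_F$ fixes it. For generic $c$, let $N_i(c)$ be the resulting symmetric extension, and let $U_i(c)$ be its $V_\lambda$. So $U_i(c)$ is a countable transitive model of $\ZR$ which includes $V_\lambda^M$, and $U_i(c+\gamma)=U_i(c)$ for $\gamma\in G$.

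Let $K^i_j$ be the set of side-$i$ names which have name-rank less than $\kappa_j\cdot\omega$ and use only conditions from $\PP_{\leq j}$. Then $K^i_j\subseteq V^M_{\kappa_j\cdot\omega}$, so $|K^i_j|<\kappa_{j+1}$. Changes in zones above $j$ do not affect these names. So each is fixed by $G^i_E$, for some closed $E$ lying in zones $\leq j$.

\begin{lem}\label{lem:low}
The values at $c$ of the names in $K^i_j$ are exactly the members of $N_i(c)$ of rank less than $\kappa_j\cdot\omega$.
\end{lem}
\begin{proof}
One inclusion is clear. For the other, I show by induction that if $x\in N_i(c)$ has rank $\alpha<\kappa_j\cdot\omega$, then $x$ has a name in $K^i_j$ of name-rank at most $\alpha$. Let $K$ be the set of names in $K^i_j$ of name-rank less than $\alpha$. Let $x=\dot x^c$, where $F$ supports $\dot x$.

By the closure of $\PP_{>j}$, densely many $q\in\PP_{>j}$ have this property: for each $\dot y\in K$, densely many $p\in\PP_{\leq j}$ are such that $p\cup q$ decides $\dot y\in\dot x$. Take such a $q\subseteq c$, and put
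\[\dot x'=\{(p,\dot y)\in\PP_{\leq j}\times K:p\cup q\Vdash\dot y\in\dot x\}.\]
The value of $\dot x'$ is $x$, by the induction hypothesis. Any $\gamma\in G^i_F$ splits into a part in zones $\leq j$ and a part in zones $>j$, both in $G^i_F$. The first part fixes $q$, $\dot x$ and the set $K$, and so fixes $\dot x'$. The second part fixes every $\PP_{\leq j}$-name. So $\dot x'\in K^i_j$.
\end{proof}

\subsection{The pairs}
For a leaf $\ell$, let $t_\ell(c)$ be the set of functions on $\ell$'s row which differ from $c$ on a small set. For a block $b$, let $w_b(c)=\langle t_v(c):v\in b\rangle$. If $b$ is the block of children of $u$, let
\[t_u(c)=\{w_b(c+\textstyle\sum_{v\in Z}e_v):Z\subseteq b\text{ is finite}\}.\]
For a closed $E$, let $w_E(c)$ list the $w_b(c)$ for blocks $b\in E$, and the restrictions of $c$ to the rows in $E$.

\begin{lem}\label{lem:pairs}
Let $\gamma=\beta+\sum_{u\in Z}e_u\in G$.

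\textup{(1)} $t_v(c+\gamma)=t_v(c)$ iff an even number of nodes of $Z$ lie at or above $v$.

\textup{(2)} For a closed $E$ on side $i$: $w_E(c+\gamma)=w_E(c)$ iff $\gamma\in G^i_E$.
\end{lem}
\begin{proof}
(1) Use induction on the height of $v$, for all $c$ at once. For leaves the claim is clear. Let $b$ be the block of children of $v$. By induction, each child's value runs through a pair as $\gamma$ varies, and $t_v(c)$ consists of the sequences through these pairs which differ finitely from $w_b(c)$. And $w_b(c+\gamma)$ differs from $w_b(c)$ in finitely many places if the number is even, and in cofinitely many if it is odd.

(2) The nodes held by $E$ are closed under ancestors. So, by (1), the $w_b$ for $b\in E$ are all unchanged iff $E$ holds no node in $Z$. In that case $\gamma$ agrees with $\beta$ on the rows in $E$.
\end{proof}

\noindent
The obvious name for $w_E$ is a side-$i$ name, fixed by $G^i_E$. It belongs to $K^i_j$ if $E$ lies in zones $\leq j$. Note also that $t_v(c)$ has rank less than $\omega+\omega$ when $v$ is in zone $0$, with a bound depending only on $v$'s height.

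\section{Putting the extensions on one domain}\label{app:joint}
\subsection{The joint structure}
For a node $u$ on a given side, let $\hat e_u\in G\times G$ have $e_u$ on that side and $0$ on the other. Let $\Gamma\leq G\times G$ be generated by the elements $\hat e_u+\hat e_{u^*}$, together with all pairs $(\beta_1,\beta_2)$ of functions which vanish outside small sets. Let $\Gamma_F=\Gamma\cap(G^1_F\times G^2_F)$.

Fix supports $F^0\subseteq F^1\subseteq\cdots$ which eventually include every support, with $F^m$ lying in zones $\leq m$. Let $X^i_m$ be the set of names in $K^i_m$ supported by $F^m$. Every name in any $K^i_j$ belongs to some $X^i_m$.

A \emph{generic pair} is a pair $d=(d_1,d_2)$ of generics; they need not be mutually generic. A \emph{point} for $d$ is a pair $(m,C)$, where $C=d+g+\Gamma_{F^m}$ for some $g\in\Gamma$. The structure $\cS(d)$ has three disjoint sorts: $U_1(d_1)$, $U_2(d_2)$, and the points. Its relations are:
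\begin{itemize}
\item membership, on each of the first two sorts;
\item $\mathrm{Id}$, which links each $x\in V^M_\lambda$ in the first sort with the same $x$ in the second;
\item $\mathrm{Val}_i(\pi,m,\dot x,x)$, with the last three places in sort $i$, which holds iff $\pi$ is a point $(m,C)$, and $\dot x\in X^i_m$, and $x=\dot x^{d'_i}$ for any (equivalently, every) $d'\in C$.
\end{itemize}
Every element of $\cS(d)$ is the value at $d$ of a \emph{term}. A term is either a name in some $K^i_j$, evaluated at $d_i$, or a pair $(m,g)$ with $g\in\Gamma$, whose value is $(m,d+g+\Gamma_{F^m})$. Say that $F$ supports $(m,g)$ if $F\supseteq F^m$. We have two basic facts.
\begin{enumerate}
\item[(I)] If $g\in\Gamma$, then $\cS(d+g)=\cS(d)$. If $g\in\Gamma_F$, then terms supported by $F$ have the same values at $d+g$ as at $d$.
\item[(II)] Given an atomic formula and terms, there are conditions $p_i\subseteq d_i$ such that the truth value is the same at all generic pairs which extend $(p_1,p_2)$.
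\end{enumerate}
Fact (I) is immediate. For (II), in the case of $\mathrm{Id}$, take conditions which decide whether each name denotes a member of $V^M_\lambda$, and if so which. Any other atomic formula concerns at most one of $d_1,d_2$, so the truth lemma applies.

\subsection{What formulas cannot see}
Say that a node is \emph{$r$-free for $F$} if it has height at least $r$ and $F$ does not open it (on that node's side). Let $L^r_F$ be the group of all sums $\sum_{u\in Z}\hat e_u$, where $Z\in M$ is a possibly infinite set of nodes which are $r$-free for $F$. These sums make sense, since each row lies below only finitely many nodes.

\begin{lem}\label{lem:push}
If $F\subseteq F'$ are supports, then $L^{r+1}_F\subseteq\Gamma_F+L^r_{F'}$.
\end{lem}
\begin{proof}
Since $F'$ opens only finitely many nodes, it suffices to show that $\hat e_u\in\Gamma_F+L^r_{F'}$ whenever $u$ is $(r+1)$-free for $F$. This is trivial if $F'$ does not open $u$. So it holds in all high enough zones, and we can use downward induction on $u$'s zone.

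Let $v_1,\ldots,v_n$ be the children of $u$ which $F'$ opens. The other children are $r$-free for $F'$, so $\hat e_u+\hat e_{v_1}+\cdots+\hat e_{v_n}\in L^r_{F'}$. Let $v$ be any of $v_1,\ldots,v_n$. As $F$ does not open $u$, it holds neither $v$ nor $v^*$. So $\hat e_v+\hat e_{v^*}\in\Gamma_F$, and $F$ does not open $v^*$. By ($\dagger$), $v^*$ is a root in a higher zone, with height at least $r+1$. So $\hat e_{v^*}\in\Gamma_F+L^r_{F'}$ by the induction hypothesis, and the same follows for $\hat e_v$.
\end{proof}

\begin{lem}\label{lem:blind}
Let $\phi$ have quantifier depth at most $r$, let $F$ support the terms $\vec\tau$, and let $z\in L^r_F$. Then, for every generic pair $d$,
\[\cS(d)\models\phi(\vec\tau(d))\quad\text{iff}\quad\cS(d+z)\models\phi(\vec\tau(d+z)).\]
\end{lem}
\begin{proof}
Use induction on $\phi$. The connectives are trivial.

Let $\phi$ be atomic, and take $(p_1,p_2)$ as in (II). Each $z_i$ vanishes on the rows in $F_i$, because $F$ opens those rows' leaves and all their ancestors. Let $g_i$ agree with $z_i$ on the domain of $p_i$, and vanish elsewhere. Then $g\in\Gamma_F$, and $d+z+g$ extends $(p_1,p_2)$. So the truth value is the same at $d$ as at $d+z+g$, and by (I) it is the same at $d+z$.

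Let $\phi$ be $\exists x\,\psi$, and suppose that it holds at $d$. Take a term for a witness, with support $F'\supseteq F$. By Lemma \ref{lem:push}, $z=g+z'$ with $g\in\Gamma_F$ and $z'\in L^{r-1}_{F'}$. By the induction hypothesis, $\phi$ holds at $d+z'$. So it holds at $d+z$, by (I). The converse follows, since $d+z+z=d$.
\end{proof}

\noindent
From now on, fix a generic $c$, and write $\cS=\cS(c,c)$ and $U_i=U_i(c)$.

\begin{lem}\label{lem:sep}
Both $U_1$ and $U_2$ satisfy Separation for all formulas of $\cS$.
\end{lem}
\begin{proof}
Fix a side $i$, a number $j$, a formula $\phi$ of quantifier depth $r$, and terms $\vec\tau$. For a generic pair $d$, let
\[A(d)=\{x\in U_i(d_i):\operatorname{rank}(x)<\kappa_j\cdot\omega\text{ and }\cS(d)\models\phi(x,\vec\tau(d))\}.\]
It suffices to show that $A(c,c)\in N_i(c)$. Let $F$ support $\vec\tau$ and contain, on both sides, the top blocks of all zones $\leq\max(j,r)$. Let $\Sigma$ be the group of those $z\in G\times G$ such that $A(d+z)=A(d)$ for all $d$. By (I), $\Gamma_F\subseteq\Sigma$.

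\emph{Step 1.} I claim that $\hat e_u\in\Sigma$ if either:
\begin{enumerate}
\item[(i)] $u$ is on side $i'$, and is $r$-free for $F$; or
\item[(ii)] $u$ is on side $i$, in a top block which is not in $F$.
\end{enumerate}
Fix $\dot x\in K^i_j$. We obtain a support $F'$ for $\dot x$ by adding to $F$ some side-$i$ blocks and rows in zones $\leq j$, and the partners of those blocks. The added side-$i$ blocks are not top blocks, by choice of $F$. So their partners are top blocks, which open nothing. Hence, in case (i), $u$ is still $r$-free for $F'$. In case (ii), $u$ is a root in a zone above $\max(j,r)$, so again it is $r$-free for $F'$. In both cases, adding $\hat e_u$ to $d$ leaves the value of $\dot x$ unchanged. By Lemma \ref{lem:blind}, that value is in $A(d)$ iff it is in $A(d+\hat e_u)$. The claim follows by Lemma \ref{lem:low}.

\emph{Step 2.} Let $u$ be any node which $F$ does not hold. One of $u,u^*$ lies in a top block outside $F$, and so falls under (i) or (ii). As $\hat e_u+\hat e_{u^*}\in\Gamma_F$, we have $\hat e_u\in\Sigma$. Hence $G^1_F\times G^2_F\subseteq\Sigma$.

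\emph{Step 3.} Take a support $F''\supseteq F$ whose side $i$ contains the rows in $F_{i'}$, and holds every node held by $F_{i'}$, except perhaps nodes of kind (i). This is possible because every block other than a column is included in a block of the opposite side, and all but finitely many roots in a column are $r$-free for $F$. Now let $\gamma\in G^i_{F''}$. Then $\gamma\in G^i_F$, and $\gamma$ is also the sum of a member of $G^{i'}_F$ and finitely many $e_u$ of kind (i). So $(\gamma,\gamma)\in\Sigma$.

The set $A(c,c)$ is definable in $M[c]$, uniformly in $c$. So we can form the name
\[\dot A=\{(p,\dot x)\in\PP\times K^i_j:p\Vdash\dot x\in A(\dot c,\dot c)\}.\]
Its value is $A(c,c)$, and by Step 3 it is fixed by $G^i_{F''}$. So it is a side-$i$ name.
\end{proof}

\subsection{The bijection, and the disagreement}
\begin{lem}\label{lem:bij}
Some bijection between $U_1$ and $U_2$ is definable in $\cS$.
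\end{lem}
\begin{proof}
Fix a side $i$. Given a point $\pi=(m,C)$, take any $d\in C$, and let $\mathrm{code}(\pi)$ be the triple consisting of $m$ and the sets
\[\{(\dot x,\dot x^{d_i}):\dot x\in X^i_m\}\qquad\text{and}\qquad\{(\dot y,a):\dot y\in X^{i'}_m\land a\in\dot y^{d_{i'}}\cap V^M_\lambda\}.\]
Both sets have rank less than $\lambda$, and both are definable from $\pi$ as subclasses of $U_i$, using $\mathrm{Val}_1$, $\mathrm{Val}_2$ and $\mathrm{Id}$. By Lemma \ref{lem:sep}, $\mathrm{code}$ is a definable map from the points into $U_i$.

It is injective. For the code determines $w_{F^m_i}(d_i)$, and the restrictions of $d_{i'}$ to the rows in $F^m_{i'}$. Suppose that $d$ and $d+g$ give the same code, with $g\in\Gamma$. By Lemma \ref{lem:pairs}, $g_i\in G^i_{F^m}$. As $F^m$ is closed under partners, it holds none of the nodes occurring in $g_{i'}$. And $g_{i'}$ vanishes on the rows in $F^m_{i'}$. So $g\in\Gamma_{F^m}$.

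Given $y\in U_{i'}$, let $m$ be least such that $\mathrm{Val}_{i'}(\pi,m,\dot y,y)$ for some $\pi$ and $\dot y$. Send $y$ to
\[\{(\dot y,\mathrm{code}(\pi)):\mathrm{Val}_{i'}(\pi,m,\dot y,y)\}.\]
This set has rank less than $\lambda$, so it belongs to $U_i$ by Lemma \ref{lem:sep}. It is non-empty, and any of its members determines $y$. So we have definable injections in both directions. The Schr\"oder--Bernstein construction now gives a definable bijection, since it needs only quantification over finite sequences from $U_1$, and these belong to $U_1$.
\end{proof}

\begin{lem}\label{lem:sigma}
The sentence $\sigma$ is true in $U_2$ and false in $U_1$.
\end{lem}
\begin{proof}
\emph{Concerning $U_2$.} Let $W\in M$ be the set of pairs $(E,\dot y)$, where $E$ is a closed set in zone $0$ of side 2, and $\dot y\in K^2_0$ is fixed by $G^2_E$. So $W$ is well-orderable. By Lemma \ref{lem:pairs}, the rule
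\[\big((E,\dot y),\,w_E(c+\gamma)\big)\mapsto\dot y^{c+\gamma}\qquad(\gamma\in G)\]
defines a function. Its obvious name is a side-2 name fixed by all of $G$, so it belongs to $U_2$. Its range includes the $V_{\omega+\omega+1}$ of $U_2$, by Lemma \ref{lem:low}. And each $w_E(c+\gamma)$ has rank less than $\omega+\omega$, since all the nodes in a side-2 block have the same height.

\emph{Concerning $U_1$.} The relation $\mathrm{Id}$ gives a matching between the two copies of $V_\omega$. By Lemma \ref{lem:sep}, we can lift it any finite number of times, as in Lemma \ref{lem:match}(2). Isomorphic transitive sets are equal, so $U_1$ and $U_2$ have the same $V_{\omega+\omega}$.

Suppose that $\sigma$ holds in $U_1$. Then $N_1(c)$ has a function $h$ from a subset of $\eta\times V_{\omega+\omega}$ onto its $V_{\omega+\omega+1}$, for some ordinal $\eta$. Let $F$ support a side-1 name $\dot h$ for $h$, and take a column $b\notin F_1$. Now $w_b(c)$ belongs to $N_1(c)$ and is a subset of $V_{\omega+\omega}$. So $w_b(c)=h(\xi,x)$ for some $\xi<\eta$ and $x\in V_{\omega+\omega}$. By the previous paragraph, $x$ has a \emph{side-2} name $\dot x$. Let $p\subseteq c$ force that $\dot h$ is a function and that $\dot h(\check\xi,\dot x)=w_b(\dot c)$.

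A side-2 support holds only finitely many roots of zone $0$, and $p$ is finite in zone $0$. So there is $\rho\in b$ such that $e_\rho$ fixes both $\dot x$ and $p$. It also fixes $\dot h$, as $b\notin F_1$. Hence $w_b(c+e_\rho)=h(\xi,x)=w_b(c)$, contradicting Lemma \ref{lem:pairs}.
\end{proof}

\noindent
Finally, use the bijection of Lemma \ref{lem:bij} to copy the membership relation of $U_2$ onto $U_1$. The result is a double hierarchy with a single domain, by Lemma \ref{lem:sep}. With Lemma \ref{lem:sigma}, this proves Theorem \ref{thm:counter}.

\end{document}
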